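# Degrees of freedom of the generalized lasso: sharp concentration, uniformly along the solution path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tibshirani and Taylor proved that, for a fixed tuning parameter, the dimension of the model selected by the generalized lasso is an unbiased estimate of the degrees of freedom. We strengthen this identity to an exponential inequality, valid for every design and penalty matrix, whose tail exponent is exactly optimal. We then remove the restriction to a fixed tuning parameter, at a cost logarithmic in the number of knots of the path. This gives oracle inequalities with leading constant one for minimizing $C_p$ over the whole path. We also show that this rule can fail when the path has exponentially many knots.

## 1. Setting and previous results

Let $X\in\mathbb R^{n\times p}$ have rank $r\ge1$, let $D\in\mathbb R^{m\times p}$, and let $y\sim N(\mu,\sigma^2I_n)$. We rescale so that $\sigma=1$ and write $Z=y-\mu$. The Euclidean norm is $|\cdot|$. The generalized lasso fit and its degrees of freedom are
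$$\theta_\lambda(y)=X\hat\beta,\quad \hat\beta\in\arg\min_\beta\ \tfrac12|y-X\beta|^2+\lambda\|D\beta\|_1,\qquad \mathrm{df}(\lambda)=\mathbb E\langle Z,\theta_\lambda(y)\rangle .$$
The fit is unique and piecewise linear in $\lambda$. A *knot* is a value $\lambda>0$ where its slope changes. Let $T(y)$ be the number of knots and $T=\operatorname{ess\,sup}T(y)$.

Let $K_\lambda(y)=\dim X(\operatorname{null}(D_{-\mathcal B}))$, where $\mathcal B$ is the boundary set of a dual solution, as in [1, 2]. For the fused lasso with $r=p$, this is almost surely the number of fused groups. For each $\lambda$ the statistic is determined up to a null set. We use the version defined in §3.1, which is constant between knots and takes the smaller adjacent value at a knot.

**The mean.** The main theorem of [1] states that, if $r=p$ and $\lambda$ is fixed, then
$$\mathbb E K_\lambda=\mathrm{df}(\lambda).\tag{1}$$
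The rank assumption was removed in [2], and [3] treats more general penalties.

**Fluctuations.** For arbitrary fixed designs, the best results I know are the variance bounds of Bellec and Zhang [4]. They prove
$$\operatorname{Var}(\operatorname{div}f(Z))\le\mathbb E\operatorname{tr}(\nabla f(Z)^2)+\mathbb E|\nabla f(Z)Z|^2 .$$
This gives $\operatorname{Var}K_\lambda=O(n)$, and $O(\mathrm{df}\log(ep/\mathrm{df}))$ for the lasso.

Exponential bounds are known for the lasso with Gaussian random designs [5, 6]. Much more is known about the analogous statistic for a *centered* Gaussian vector projected onto a *cone*, including concentration [7, 8], log-concavity [9] and limit theorems [10]. Those results do not cover general $\mu$, $X$ and $D$.

**Tuning.** Section 10.2 of [1] proposes minimizing
$$C_p(\lambda)=|y-\theta_\lambda(y)|^2-n+2K_\lambda(y)$$
over the path. Identity (1) gives no guarantee for this data-dependent choice, and [2] notes that its risk properties in high dimensions are largely unknown. Guarantees exist for soft thresholding [11], for various linear families (see [12]), and for Gaussian designs [5]. The general oracle inequalities of [4] concern a fixed finite list of estimators, with a remainder polynomial in the length of the list.

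## 2. New results

Unless stated otherwise, $X$, $D$ and $\mu$ are arbitrary.

### Fixed $\lambda$

Write $K=K_\lambda$ and $\mathrm{df}=\mathrm{df}(\lambda)$. Define
$$I(\kappa,\vartheta)=\sup_{|u|<1}J(u),\qquad J(u)=\kappa\log(1+u)+(1-\kappa)\log(1-u)-u(2\vartheta-1)-\tfrac12u^2 .$$

**Theorem 1.** For every $\lambda\ge0$ and $|u|<1$,
$$\mathbb E\big[(1+u)^K(1-u)^{r-K}\big]\le\exp\big(u(2\,\mathrm{df}-r)+\tfrac12ru^2\big).\tag{2}$$
With $\vartheta=\mathrm{df}/r$, the quantity $e^{-rI(\kappa,\vartheta)}$ bounds $\mathbb P(K\ge\kappa r)$ when $\vartheta\le\kappa\le1$, and bounds $\mathbb P(K\le\kappa r)$ when $0\le\kappa\le\vartheta$. Moreover, for $x>0$,
$$\mathbb P\big(|K-\mathrm{df}|\ge\sqrt{rx}+x/2\big)\le2e^{-x}.\tag{3}$$

Inequality (2) contains (1): it is an equality at $u=0$, so the derivatives of its two sides agree there. Comparing second derivatives gives $\operatorname{Var}K\le r/2$, which can also be extracted from the inequality of [4].

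**Theorem 2 (the exponent is exact).** For all $\vartheta,\kappa\in(0,1)$ there is a sequence of problems with $X=I_n$ such that $\mathrm{df}/n\to\vartheta$ and, for every $\varepsilon>0$,
$$\liminf_{n\to\infty}\tfrac1n\log\mathbb P(|K/n-\kappa|<\varepsilon)\ge-I(\kappa,\vartheta).$$
There is also such a sequence of ordinary lasso problems, with $D=I$ and $r=n$.

Since $I(\kappa,\vartheta)\sim(\kappa-\vartheta)^2$ as $\kappa\to\vartheta$, the coefficient $1$ of $\sqrt{rx}$ in (3) is optimal.

For sparse fits there is a bound that does not involve $r$. It covers the lasso, the 1d fused lasso and trend filtering, with any design.

**Theorem 3.** Suppose the rows of $D$ are linearly independent. Put $d=\mathrm{df}+1$ and $H=\log(e+2m/d)$. For $x>0$,
$$\mathbb P\big(|K-\mathrm{df}|>11\sqrt{Hdx}+12Hx\big)\le2e^{-x}.$$

### The whole path

**Theorem 4.** Let $x>0$ and $x'=x+\log\big(2r(r+|\mu|^2)(T+1)\big)$. With probability at least $1-2e^{-x}$,
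$$\sup_{\lambda\ge0}|K_\lambda(y)-\mathrm{df}(\lambda)|\le\sqrt{rx'}+x'/2+3 .$$

Let $\hat\lambda$ be the smallest minimizer of $C_p$ on $[0,\infty)$. Let $\mu_X$ be the projection of $\mu$ onto $\operatorname{col}(X)$, and put
$$R^*=\inf_\lambda\mathbb E|\theta_\lambda-\mu_X|^2,\qquad \hat R=\mathbb E|\theta_{\hat\lambda}-\mu_X|^2,\qquad \Delta=\mathbb E\big[|\theta_{\hat\lambda}-\mu|^2-C_p(\hat\lambda)\big].$$
Here $\Delta$ is the *excess optimism* of [12]. Writing $\mathbb E_{t\mu}$ for expectation under the mean $t\mu$, set
$$\ell=1+\log\Big(1+\sup_{0\le t\le2}\mathbb E_{t\mu}T(y)\Big)\le1+\log(1+T).$$

**Theorem 5.** For an absolute constant $c$,
$$\hat R-R^*\le\Delta\le c\big(\ell^{1/2}(rR^*)^{1/4}+\ell^{2/3}r^{1/3}+\ell\big).$$
If the rows of $D$ are linearly independent, then also
$$\hat R-R^*\le\Delta\le c\big(\sqrt{R^*\ell\log(4m)}+\ell\log(4m)\big).$$

For example, the 1d fused lasso with $X=I_n$ has $T\le n-1$ by [1, Lemma 1]. So, for every signal $\mu$,
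$$\hat R\le R^*+O(\sqrt{R^*}\log n+\log^2n).$$

Taking $\lambda=0$ shows that $R^*\le r$. Hence $\hat R\le R^*+o(r)$ whenever $\log(T+1)=o(r)$. This condition cannot be weakened to $O(r)$.

**Theorem 6.** For every $\varepsilon\in(0,\frac12)$ there is a constant $B$ with the following property. For all large odd $n$ there is a problem with $X=I_n$, $|\mu|=n$ and $T\le B^n$ such that
$$R^*\le\varepsilon n,\qquad \hat R\ge(1-\varepsilon)n .$$
In these problems $\sup_\lambda|K_\lambda-\mathrm{df}(\lambda)|\ge(\frac12-\varepsilon)n$ with probability tending to one.

## 3. Tools

The fit depends only on the projection of $y$ onto $\operatorname{col}(X)$. Projecting $y$ and $\mu$, and replacing $n$ by $r$, leaves $\mathrm{df}$, $\hat\lambda$, $R^*$, $\hat R$ and $\Delta$ unchanged. We therefore work in $\operatorname{col}(X)\cong\mathbb R^r$. We write $\varphi$ for the standard Gaussian density, $\Pi$ for metric projection, and $\operatorname{ri}$ for relative interior.

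### 3.1. Geometry of the path

Consider the centrally symmetric polytope
$$C=\{v\in\operatorname{col}(X):X^Tv\in D^T[-1,1]^m\}.$$
For $\lambda>0$, the optimality conditions imply that $v_\lambda=(y-\theta_\lambda)/\lambda$ lies in $C$ and maximizes $\langle\cdot,\theta_\lambda\rangle$ there. Thus, as in [1, 2],
$$\rho_\lambda:=y-\theta_\lambda=\Pi_{\lambda C}(y).$$
It follows that $y\mapsto\theta_\lambda(y)$ and $y\mapsto2\theta_\lambda(y)-y$ are $1$-Lipschitz, and that $|\theta_\lambda|,|\rho_\lambda|\le|y|$. Also,
$$|\theta_\lambda-\theta_{\lambda'}|^2\le|\rho_{\lambda'}|^2-|\rho_\lambda|^2\qquad(0\le\lambda<\lambda').\tag{4}$$
This is trivial for $\lambda=0$. Otherwise put $h=\theta_\lambda-\theta_{\lambda'}=\rho_{\lambda'}-\rho_\lambda$. The inequality $\langle v_\lambda-v_{\lambda'},h\rangle\ge0$ reads $(1/\lambda-1/\lambda')\langle\rho_\lambda,h\rangle\ge|h|^2/\lambda'$. So $\langle\rho_\lambda,h\rangle\ge0$, which gives (4).

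For a nonempty face $G$ of $C$, let $N_G$ be its normal cone, of dimension $r-\dim G$. Given $y$ and $\lambda\ge0$, let $G$ be the face with $\theta_\lambda\in\operatorname{ri}N_G$, and define
$$K_\lambda(y)=\dim N_G .$$
For fixed $\lambda>0$, the open sets $\lambda\operatorname{ri}G+\operatorname{ri}N_G$ partition $\mathbb R^r$ up to a null set. On each of them the derivative of $\theta_\lambda$ is the orthogonal projection onto $\operatorname{span}N_G$. So $K_\lambda=\operatorname{div}\theta_\lambda$ almost everywhere. By the proof of [2, Theorem 3], this divergence equals the statistic of §1 almost everywhere.

For $\lambda>0$, let also $F\subseteq G$ be the face with $v_\lambda\in\operatorname{ri}F$, and call $(F,G)$ the *type* of $\lambda$. Call a pair $(F,G)$ *regular* if $F$ is a facet of $G$, $0\notin\operatorname{aff}F$, and
$$\mathbb R^r=\operatorname{span}F\oplus\operatorname{span}N_G .$$
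For a regular pair put
$$A_{F,G}=\{\lambda v+w:\ \lambda>0,\ v\in\operatorname{ri}F,\ w\in\operatorname{ri}N_G\}.$$
By regularity, a representation $y=\lambda v+w$ with $\lambda>0$, $v\in F$ and $w\in N_G$ is unique.

**Lemma 1.** For almost every $y$, the knots correspond bijectively, through their types, to the regular pairs with $y\in A_{F,G}$. Between knots $K_\lambda$ is constant. If $\lambda_0$ is $0$ or a knot, and $(\lambda_0,\lambda]$ contains no knot, then $K_\lambda-K_{\lambda_0}\in\{0,1\}$.

*Proof.* Exclude the finitely many proper subspaces of the form $\operatorname{span}N_G$ or $\operatorname{span}F+\operatorname{span}N_G$.

If $\lambda$ has type $(F,G)$, then $y\in\operatorname{span}F+\operatorname{span}N_G$. This space has dimension at most $\dim F+1+r-\dim G$. Hence either $F=G$ or the pair is regular. A regular type occurs if and only if $y\in A_{F,G}$, and then at exactly one $\lambda$.

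If $F=G$, then $y/\lambda$ lies in the open set $\operatorname{ri}G+\operatorname{ri}N_G$. So near $\lambda$ the type is constant and the path is affine.

Now let $\lambda$ have regular type $(F,G)$. An adjacent open interval has a constant type $(F',F')$. By continuity $F\subseteq F'\subseteq G$, so $F'\in\{F,G\}$. In particular, $\theta_t\in N_F$ and $v_t\in G$ for $t$ near $\lambda$.

Suppose $\theta_t$ were affine near $\lambda$, so that $v_t$ is affine in $1/t$. Since $N_G$ is a face of $N_F$ and $F$ is a face of $G$, we would have $\theta_t\in N_G$ and $v_t\in F$ for all $t$ near $\lambda$. This contradicts uniqueness of the representation. So $\lambda$ is a knot, and the two adjacent values of $K$ are $K_\lambda$ and $K_\lambda+1$.

Finally, if the first interval has type $(F',F')$, letting $\lambda\downarrow0$ gives $y\in N_{F'}$. So $K=r=K_0$ on that interval. ∎

### 3.2. A change of variables that preserves knots

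For $a,b>0$ put $S_\lambda(y)=a\theta_\lambda(y)+b\rho_\lambda(y)$.

**Lemma 2.** For measurable $\psi\ge0$ and fixed $\lambda\ge0$,
$$\int a^{K_\lambda}b^{r-K_\lambda}\psi(S_\lambda(y))\,dy=\int\psi(x)\,dx.\tag{5}$$
Moreover,
$$\int\sum_{\lambda\text{ a knot of }y}a^{K_\lambda}b^{r-K_\lambda}\psi(S_\lambda(y))\,dy=\int T(x)\psi(x)\,dx.\tag{6}$$

*Proof.* For $\lambda=0$ we have $S_0(y)=ay$ and $K_0=r$ almost everywhere. For $\lambda>0$, the map $S_\lambda$ sends $\lambda\operatorname{ri}G+\operatorname{ri}N_G$ affinely onto $b\lambda\operatorname{ri}G+\operatorname{ri}N_G$, with determinant $a^{\dim N_G}b^{\dim G}$. Summing over $G$ gives (5).

For $y\in A_{F,G}$, let $\lambda(y)$ be the corresponding knot. Then $y\mapsto S_{\lambda(y)}(y)$ is the *linear* map that multiplies $\operatorname{span}F$ by $b$ and $\operatorname{span}N_G$ by $a$. It maps $A_{F,G}$ onto itself, with determinant $a^{\dim N_G}b^{r-\dim N_G}$. So this pair contributes $\int_{A_{F,G}}\psi$ to the left side of (6). Sum over regular pairs and use Lemma 1. ∎

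Identity (5) is the face-by-face dilation behind Steiner formulas (compare [7]). Identity (6) is what allows $\lambda$ to depend on the data.

### 3.3. Two Gaussian estimates

We use Talagrand's inequality [13]. For the standard Gaussian measure $\gamma$ and any probability measure $\nu$, it gives a coupling $V\sim\nu$, $Z\sim\gamma$ with $\frac12\mathbb E|V-Z|^2\le\mathrm{KL}(\nu\|\gamma)$. The next lemma rewrites its dual form, due to Bobkov and Götze [14].

**Lemma 3.** Let $g:\mathbb R^r\to\mathbb R$ be $\gamma$-integrable. There is a measurable $\psi\ge0$ with $\int\psi\le e^{\mathbb Eg(Z)}$ and the following property. If $z,f\in\mathbb R^r$ and $c\in\mathbb R$ satisfy
$$\langle f,z'\rangle-\tfrac12|z-z'|^2\le g(z')+c\quad\text{for all }z',\tag{7}$$
then $\varphi(z)\le e^c\psi(z+f)$.

*Proof.* Let $Q(x)=\inf_{z'}\{g(z')+\frac12|x-z'|^2\}$, which is upper semicontinuous, and let $\psi=\varphi e^Q$. For $x=z+f$, the left side of (7) equals $\frac12|x|^2-\frac12|z|^2-\frac12|x-z'|^2$. So (7) gives $\log(\varphi(z)/\varphi(x))\le c+Q(x)$, as required.

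Put $c_L=\int_{|Q|\le L}e^Qd\gamma$. If $c_L>0$, apply Talagrand's inequality to $d\nu=c_L^{-1}e^Q1_{|Q|\le L}\,d\gamma$:
$$\mathbb EQ(V)\le\mathbb Eg(Z)+\mathrm{KL}(\nu\|\gamma)=\mathbb Eg(Z)+\mathbb EQ(V)-\log c_L .$$
Thus $c_L\le e^{\mathbb Eg(Z)}$. Let $L\to\infty$. ∎

**Lemma 4.** Given a subspace $W_0$ and vectors $x_1,\dots,x_m$, let $\mathcal W$ be the family of subspaces $W_0+\operatorname{span}\{x_i:i\in S\}$, where $S\subseteq\{1,\dots,m\}$. For $H\ge1$ put
$$\Xi(z)=\max_{W\in\mathcal W}\big(\tfrac14|\Pi_Wz|^2-H\dim W\big).$$
Then $\mathbb E\,\Xi(Z)\le\sqrt2\,me^{-H}$.

*Proof.* Each $W$ arises from a set $S$ with $|S|\le\dim W$. Hence
$$\mathbb Ee^{\Xi(Z)}\le\sum_W(\sqrt2e^{-H})^{\dim W}\le(1+\sqrt2e^{-H})^m .$$
Apply Jensen's inequality. ∎

If $D$ has independent rows, take $W_0=X\operatorname{null}(D)$ and let the $x_i$ be the columns of $XD^+$. Then $C=\{v\perp W_0:\max_i|\langle x_i,v\rangle|\le1\}$. So every $\operatorname{span}N_G$ belongs to $\mathcal W$. Thus $\theta_\lambda(y)$ always lies in a member of $\mathcal W$ of dimension $K_\lambda(y)$.

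We will also use the elementary bound
$$\min_{0<t\le t_0}(\alpha t+\beta/t)\le2\sqrt{\alpha\beta}+\beta/t_0\qquad(\alpha\ge0,\ \beta>0).\tag{8}$$

## 4. Concentration

### Proof of Theorem 1

Take $a=1+u$ and $b=1-u$. Then $S_\lambda(\mu+z)-\mu=z+f_\lambda(z)$, where
$$f_\lambda(z)=u\big(2\theta_\lambda(\mu+z)-\mu-z\big).$$
This map is $|u|$-Lipschitz, and $\mathbb E\langle f_\lambda(Z),Z\rangle=u(2\,\mathrm{df}-r)$. Since $|u||z-z'||z'|\le\frac12|z-z'|^2+\frac12u^2|z'|^2$,
$$\langle f_\lambda(z),z'\rangle-\tfrac12|z-z'|^2\le\langle f_\lambda(z'),z'\rangle+\tfrac12u^2|z'|^2.\tag{9}$$
Apply Lemma 3 with $c=0$ and with $g(z')$ equal to the right side of (9). It gives $\varphi(y-\mu)\le\psi(S_\lambda(y)-\mu)$. By (5),
$$\mathbb E[a^Kb^{r-K}]\le\int\psi\le e^{\mathbb Eg(Z)},$$
which is (2).

The function $J$ is concave with $J'(0)=2(\kappa-\vartheta)$. So its supremum may be taken over $u$ with the sign of $\kappa-\vartheta$. Markov's inequality then gives the bounds $e^{-rI}$.

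Finally, $\log(1+v)\ge v-v^2/(2(1-|v|))$ for $|v|<1$. So (2) implies
$$\mathbb Ee^{2u(K-\mathrm{df})}\le\exp\big(ru^2/(1-|u|)\big).\tag{10}$$
Markov's inequality with $|u|/(1-|u|)=\sqrt{x/r}$ gives (3). ∎

### Proof of Theorem 3

Let $|s|\le\frac12$. Write $\theta,K$ and $\theta',K'$ for the values at $\mu+z$ and $\mu+z'$. The family $\mathcal W$ is closed under sums, so $\theta-\theta'$ lies in some $W\in\mathcal W$ with $\dim W\le K+K'$. Since $|\theta-\theta'|\le|z-z'|$,
$$s\langle\theta,z'\rangle-\tfrac12|z-z'|^2\le s\langle\theta',z'\rangle+\tfrac12s^2|\Pi_Wz'|^2\le g(z')+2s^2HK,$$
where $g(z')=s\langle\theta',z'\rangle+2s^2(\Xi(z')+HK')$.

Lemma 4 gives $\mathbb E\,\Xi\le d$. Lemma 3 and (5), with $a=1+s$ and $b=1$, now give
$$\mathbb E\big[(1+s)^Ke^{-2s^2HK}\big]\le\exp(s\,\mathrm{df}+4s^2Hd).$$
Use $\log(1+s)\ge s-s^2$ and take $s=\pm t$ with $0<t\le1/(6H)$. By Markov's inequality, with probability at least $1-2e^{-x}$,
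$$t|K-\mathrm{df}|\le3Ht^2K+4t^2Hd+x\le\tfrac t2|K-\mathrm{df}|+7t^2Hd+x .$$
So $|K-\mathrm{df}|\le14tHd+2x/t$. Choose $t$ by (8), noting that $2\sqrt{28}<11$. ∎

### Proof of Theorem 4

The function $\lambda\mapsto\mathbb E|\rho_\lambda|^2$ is continuous, nondecreasing, and at most $r+|\mu|^2$. Partition $[0,\infty)$ into at most $2r(r+|\mu|^2)$ deterministic intervals $U=[\lambda_0,\lambda_1)$, on each of which it increases by at most $1/r$.

Fix such an interval. By (4) and monotone convergence, $\mathbb E\sup_U|\theta_\lambda-\theta_{\lambda_0}|^2\le1/r$. By Cauchy–Schwarz,
$$\mathbb E\sup_{\lambda\in U}|\langle\theta_\lambda-\theta_{\lambda_0},Z\rangle|\le1.\tag{11}$$
In particular, $|\mathrm{df}(\lambda)-\mathrm{df}(\lambda_0)|\le1$ on $U$.

Let $g(z')$ be the supremum over $\lambda\in U$ of the right side of (9). By (11),
$$\mathbb Eg(Z)\le u(2\,\mathrm{df}(\lambda_0)-r)+2|u|+\tfrac12ru^2 .$$
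Lemma 3 gives a single $\psi$ with $\varphi(y-\mu)\le\psi(S_\lambda(y)-\mu)$ for all $y$ and all $\lambda\in U$.

Let $U(y)$ consist of $\lambda_0$ and the knots in $U$. By (5) and (6),
$$\mathbb E\sum_{\lambda\in U(y)}(1+u)^{K_\lambda}(1-u)^{r-K_\lambda}\le(T+1)e^{\mathbb Eg(Z)}.$$
As in (10), this implies
$$\mathbb E\sum_{\lambda\in U(y)}e^{2u(K_\lambda-\mathrm{df}(\lambda_0))}\le(T+1)\exp\big(2|u|+ru^2/(1-|u|)\big).$$
So, outside an event of probability at most $2(T+1)e^{-x'}$,
$$\max_{\lambda\in U(y)}|K_\lambda-\mathrm{df}(\lambda_0)|\le\sqrt{rx'}+x'/2+1 .$$
By Lemma 1, passing from $U(y)$ to all of $U$ costs at most $1$. Replacing $\mathrm{df}(\lambda_0)$ by $\mathrm{df}(\lambda)$ costs at most $1$. A union bound over the intervals finishes the proof. ∎

## 5. Proof of Theorem 5

By Lemma 1 and (4), $C_p$ is at least as large inside a segment of the path as at its left endpoint. So, almost surely, $\hat\lambda$ exists and is $0$ or a knot.

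Put $e_\lambda=\theta_\lambda-\mu$, $k=\mathbb EK_{\hat\lambda}$ and $A=\mathbb E\langle Z,e_{\hat\lambda}\rangle$. Expanding the square gives
$$C_p(\lambda)=|e_\lambda|^2-2(\langle Z,e_\lambda\rangle-K_\lambda)+|Z|^2-r .$$
Hence $\Delta=2(A-k)$. Since $C_p(\hat\lambda)\le C_p(\lambda)$ for every fixed $\lambda$, identity (1) gives
$$\hat R\le R^*+\Delta.\tag{12}$$
We may assume $\Delta>0$.

For $-1<s\le1$, apply (5) at $\lambda=0$ and (6), with $a=1+s$, $b=1$ and $\psi(x)=\varphi(x-(1+s)\mu)$. Since $S_\lambda(y)-(1+s)\mu=Z+se_\lambda$, we obtain the exact identity
$$\mathbb E\sum_{\lambda\in\{0\}\cup\text{knots}}(1+s)^{K_\lambda}\exp\big(-s\langle Z,e_\lambda\rangle-\tfrac12s^2|e_\lambda|^2\big)=1+\mathbb E_{(1+s)\mu}T(y).$$
Keep only the term $\lambda=\hat\lambda$ and apply Jensen's inequality:
$$k\log(1+s)-sA-\tfrac12s^2\hat R\le\ell.\tag{13}$$

Taking $s=-t$ with $0<t\le\frac12$ gives $A-k\le\ell/t+t(k+\hat R/2)$. Optimize this by (8), and separately take $s=1$ in (13). With $\lesssim$ hiding absolute constants, the results are
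$$\Delta\lesssim\sqrt{\ell(k+\hat R)}+\ell,\qquad k\log2\le\ell+A+\hat R/2.\tag{14}$$

**General $D$.** Cauchy–Schwarz gives $A\le\sqrt{r\hat R}$. So (14) yields
$$\Delta\lesssim\ell+\sqrt{\ell\hat R}+\ell^{1/2}(r\hat R)^{1/4}.$$
Substituting (12) and using $R^*\le r$,
$$\Delta\lesssim\ell+\ell^{1/2}(rR^*)^{1/4}+\sqrt{\ell\Delta}+\ell^{1/2}(r\Delta)^{1/4}.$$
Young's inequality absorbs the last two terms into the left side, at the cost of $O(\ell+\ell^{2/3}r^{1/3})$. This proves the first bound.

**Independent rows.** Apply Lemma 4 with $\mu$ as an extra generator and with $H=\log(4m)$. Then $\mathbb E\,\Xi\le1$. The vector $e_{\hat\lambda}$ lies in a member $W$ of the enlarged family with $\dim W\le K_{\hat\lambda}+1$. Therefore $\mathbb E|\Pi_WZ|^2\le8H(k+1)$, and
$$A\le\sqrt{8H(k+1)\hat R}.$$
The second inequality in (14) now gives $k\lesssim\ell+H\hat R$. The first, together with (12), gives
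$$\Delta\lesssim\ell+\sqrt{\ell H(R^*+\Delta)}.$$
Hence $\Delta\lesssim\sqrt{\ell HR^*}+\ell H$. ∎

## 6. Proof of Theorem 2

We show that a translated circular cone attains (2) at exponential scale, and then approximate it by zonotopes.

**Step 1: parameters.** Let $u\in(-1,1)$ maximize $J$, and put
$$s=1-\vartheta-\tfrac u2,\qquad w=\vartheta+us=(1-s)(1-u)+\tfrac u2,\qquad q=s(1+u)-\tfrac u2 .$$
Then $w-q=1-2s$ and $(1+u)w+(1-u)q=1$. Since $J'(u)=0$, the pair $\big(\frac\kappa{1+u},\frac{1-\kappa}{1-u}\big)$ solves the same nonsingular linear system. So it equals $(w,q)$, and $w,q>0$.

It follows that $0<s<1$. Indeed, if $u\ge0$, then $s<1$ by definition and $q>0$ gives $s>0$. If $u<0$, then $s>0$ by definition and $w>0$ gives $s<1$.

Put $a=e^t=(1+u)/(1-u)$. For real $t'$ and $u'=\tanh(t'/2)$, define
$$\Lambda(t')=u'(2\vartheta-1)+\tfrac12u'^2-\log(1-u').$$
Then $\kappa t'-\Lambda(t')=J(u')$. Hence $\Lambda'(t)=\kappa$ and $\kappa t-\Lambda(t)=I(\kappa,\vartheta)$.

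**Step 2: the cone.** Define the *profile* of $x=(x_0,x')\in\mathbb R\times\mathbb R^{n-1}$ to be $(x_0,|x'|)/\sqrt n\in\mathbb R^2$. Let
$$\mathbf e=(0,1),\qquad \nu=(\sqrt{1-s},\sqrt s),\qquad \delta(\zeta)=\langle\nu,\zeta-\mathbf e\rangle+\vartheta/\sqrt s .$$
Let $P$ be the set of points whose profile satisfies $\delta\le0$. It is a translate $p_0+\Gamma$ of a convex circular cone $\Gamma$ with nonempty interior.

If a point has profile $\zeta$ with $\delta(\zeta)>0$ and $\zeta_2-\sqrt s\,\delta(\zeta)>0$, then its projection onto $P$ has profile $\zeta-\delta(\zeta)\nu$ and the same direction $x'/|x'|$.

The profile of $Z$ tends to $\mathbf e$ in probability. Both conditions hold at $\mathbf e$, because $\sqrt s\,\delta(\mathbf e)=\vartheta$. The bound $|Z-\Pi_PZ|\le|Z|+O(\sqrt n)$ gives uniform integrability. Therefore
$$\tfrac1n\mathbb E\langle Z,Z-\Pi_PZ\rangle\to\vartheta.\tag{15}$$

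The map $z\mapsto\Pi_Pz+a(z-\Pi_Pz)$ is a bijection, with inverse $x\mapsto\Pi_Px+(x-\Pi_Px)/a$. Put
$$M(P)=\int\varphi\big(\Pi_Px+(x-\Pi_Px)/a\big)\,dx .$$
Consider the profile $\zeta=\mathbf e+u(2\sqrt s\,\nu-\mathbf e)$. Direct calculation gives
$$\sqrt s\,\delta(\zeta)=w>0,\qquad\zeta_2-w=q>0,\qquad|\zeta|^2=1-2u(2\vartheta-1)-u^2 .$$
So near $\zeta$ the bijection acts on profiles as an invertible affine map. It sends $\zeta$ to a profile $\xi$ with $\xi_2=q+aw=1/(1-u)$.

Restrict the integral $M(P)$ to profiles near $\xi$ and use polar coordinates in $x'$. By Stirling's formula, $(n/2\pi)^{n/2}\operatorname{area}(\mathbb S^{n-2})=e^{n/2+o(n)}$. Letting $n\to\infty$ and then shrinking the neighbourhood gives
$$\liminf\tfrac1n\log M(P)\ge\log\xi_2+\tfrac12(1-|\zeta|^2)=\Lambda(t).\tag{16}$$

**Step 3: zonotopes.** Fix $n$ and a dense sequence $d_1,d_2,\dots$ in $\Gamma$. Let $X=I_n$ and $\lambda=1$, let $D$ have rows $d_1,\dots,d_m$, and let $\mu=-p_0-\sum_{i\le m}d_i$. Then
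$$P_m:=C-\mu=p_0+\sum_{i\le m}[0,2]d_i .$$
For this problem $\mathrm{df}=\mathbb E\langle Z,Z-\Pi_{P_m}Z\rangle$. Also, (5) with $b=1$ gives $\mathbb Ea^K=M(P_m)$.

The sets $P_m$ increase and their union is dense in $P$, so $\Pi_{P_m}\to\Pi_P$ pointwise. Apply dominated convergence to $\mathrm{df}$ and Fatou's lemma to $M(P_m)$. By (15) and (16), we can choose $m=m(n)$ so that $\mathrm{df}/n\to\vartheta$ and $\liminf\Lambda_n(t)\ge\Lambda(t)$, where $\Lambda_n(t')=\frac1n\log\mathbb Ee^{t'K}$.

For large $m$, the set $C$ is a full-dimensional symmetric polytope. So $C=\{v:\|\tilde X^Tv\|_\infty\le1\}$ for some $\tilde X$ of rank $n$. The ordinary lasso with design $\tilde X$ has the same fit and the same $K$.

**Step 4: tilting.** By (2), $\limsup\Lambda_n(t')\le\Lambda(t')$ for every $t'$. Let $\mathbb Q_n$ be the law with density proportional to $e^{tK}$ with respect to $\mathbb P$. For $h>0$,
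$$\limsup\tfrac1n\log\mathbb Q_n\big(K\ge(\kappa+\varepsilon)n\big)\le\Lambda(t+h)-\Lambda(t)-h(\kappa+\varepsilon).$$
This is negative for small $h$, because $\Lambda'(t)=\kappa$. The lower tail is handled in the same way. So $\mathbb Q_n(|K/n-\kappa|<\varepsilon)\to1$. Undoing the tilt,
$$\liminf\tfrac1n\log\mathbb P(|K/n-\kappa|<\varepsilon)\ge-I(\kappa,\vartheta)-|t|\varepsilon .$$
The left side is nondecreasing in $\varepsilon$, so the last term can be dropped. ∎

## 7. Proof of Theorem 6

We take $C$ to be a product of polygons of increasing fineness and one interval. At some $\lambda$, most blocks will project onto edges at the same time.

Fix $L\ge1$ with $\mathbb E(|Z'|-L)_+^2\le\varepsilon$ for $Z'\sim N(0,I_2)$, and put $\tau=\varepsilon/(8L^2)$. Let $\eta>0$ be small in terms of $\varepsilon$ and $\tau$. Constants below may depend on these parameters.

**Step 1: one polygon.** Let $E$ and $P_M$ be the images under $\operatorname{diag}(1+\eta,1+2\eta)$ of the unit disc and of an inscribed regular $2M$-gon. The edge lengths and exterior angles of $P_M$ are of order $1/M$. For large $M$, the polygon $P_M$ contains the unit disc.

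Choose a compact set $\Omega\subset\mathbb R^2$, disjoint from the axes, with Gaussian measure at least $1-\eta$. Choose $S\ge1/\eta$ so that $Sz\notin E$ for all $z\in\Omega$. For $z\in\Omega$ and $t\in[S,2S]$, put $p(t)=\Pi_{P_M}(tz)$.

The vector $\Pi_E(tz)$ is not parallel to $z$, because the normals of $E$ are radial only on the axes. Also $\Pi_{P_M}\to\Pi_E$ uniformly on compact sets. So $|\det(z,p(t))|\ge c_0>0$ uniformly in $z$ and $t$, for large $M$.

*Claim.* There are constants $c_1>c_2>0$ such that, for large $M$ and all $z\in\Omega$, each subinterval of $[S,2S]$ of length $c_1/M$ contains one of length $c_2/M$ on which $p(t)$ lies in the relative interior of an edge.

To prove this, suppose $p([t,t'])$ contains no whole edge. It is a connected subset of the boundary, so it lies in two adjacent edges. Then $|p(t)-p(t')|=O(1/M)$, and the bounded outward normals $tz-p(t)$ and $t'z-p(t')$ form an angle $O(1/M)$. Hence
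$$O(1/M)=\det\big(tz-p(t),\,t'z-p(t')\big)=(t'-t)\det(z,p(t))+O(1/M).$$
This forces $t'-t=O(1/M)$. So, for suitable $c_1$, the curve $p$ passes through the midpoint of an edge during every interval of length $c_1/M$. Since $p$ is $|z|$-Lipschitz, the claim follows.

**Step 2: the problem.** Let $n=2q+1$ and $M_i=M_0b^i$, where $M_0$ is a large integer and $b\ge\max(2,c_1/c_2)$ is an integer. Symmetric polygons are zonotopes. So there is a block-diagonal $D$ for which, with $X=I_n$,
$$C=P_{M_1}\times\dots\times P_{M_q}\times[-\sqrt{\tau n},\sqrt{\tau n}].$$
Write $y=(y_1,\dots,y_q,y_0)$ accordingly, and take $\mu=(0,\dots,0,n)$. The fit is computed block by block, and $K_\lambda$ is additive over blocks. Lemma 1, applied to each block, gives $T\le1+6\sum_iM_i\le B^n$. Also,
$$|\rho_\lambda|^2\le(9q+\tau n)\lambda^2\le6n\lambda^2.\tag{17}$$
Taking $\lambda=L$ gives $R^*\le q\varepsilon+2+2\tau nL^2\le\varepsilon n$ for large $n$.

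**Step 3: an exceptional $\lambda$.** Apply the claim successively to the blocks with $y_i\in\Omega$, in increasing order of $i$. This produces nested intervals, since $c_2/M_i\ge c_1/M_{i+1}$. So there is a $\lambda_1=1/t\le\eta$ at which each of these blocks contributes exactly $1$ to $K$. Every other block contributes at most $2$. Thus, with probability tending to one,
$$K_{\lambda_1}\le(\tfrac12+\eta)n,\qquad C_p(\lambda_1)\le8\eta n,\tag{18}$$
where the second bound uses (17).

By (17) again, $\mathrm{df}(\lambda)=n-\mathbb E\langle Z,\rho_\lambda\rangle\ge(1-3\eta)n$ for every $\lambda\le\eta$. This proves the last assertion of the theorem when $4\eta\le\varepsilon$.

**Step 4: $C_p$ overfits.** Block $i\ge1$ contributes at least
$$\min(|y_i|,\lambda)^2+2\cdot1\{|y_i|>(1+2\eta)\lambda\}$$
to $|\rho_\lambda|^2+2K_\lambda$. The mean of this expression is
$$2-2e^{-\lambda^2/2}+2e^{-(1+2\eta)^2\lambda^2/2}\ge2-6\eta .$$
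Both summands of the expression are monotone in $\lambda$ and have an integrable envelope. So the law of large numbers holds uniformly in $\lambda$. With probability tending to one,
$$C_p(\lambda)\ge-4\eta n+\min(y_0^2,\tau n\lambda^2)\quad\text{for all }\lambda .$$
Compare this with (18), noting that $y_0/n\to1$ in probability. We get $\hat\lambda^2\le12\eta/\tau$ with probability tending to one. On that event, (17) gives
$$|\theta_{\hat\lambda}-\mu|\ge|Z|-\sqrt{72\eta n/\tau}.$$
Since $|Z|/\sqrt n\to1$ in probability, $\hat R\ge(1-\varepsilon)n$ for small $\eta$ and large $n$. ∎

The penalty matrix in this example has exponentially many rows. I do not know whether the dependence on the number of knots in Theorems 4 and 5 is needed when $m$ is polynomial in $n$.
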